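# A short proof of the volume growth theorem for hyperkähler manifolds of type $A_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori determined the volume growth of all hyperkähler 4-manifolds of type $A_\infty$. We give a short proof of his theorem, using only the Gibbons–Hawking form of the metric and Newton's formula for the spherical mean of $1/|x|$. By averaging over a family of parabolic arcs, we show that large geodesic balls are comparable to moment-map preimages of Euclidean balls. This also proves a distance inequality that Hattori left open.

## 1. Introduction

Let $\lambda=(\lambda_n)_{n\in\mathbb Z}$ be a sequence in $\mathbb R^3=\operatorname{Im}\mathbb H$, with repetitions allowed, such that $\sum_n(1+|\lambda_n|)^{-1}<\infty$. It determines a complete hyperkähler space $(X,g)$ of type $A_\infty$ with a moment map $\mu:X\to\mathbb R^3$. These spaces were constructed by Anderson, Kronheimer and LeBrun [1] from the Gibbons–Hawking ansatz [3], and by Goto [4] as hyperkähler quotients. We recall the definition in §2.

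Let $d$ be the distance on $X$, let $B(p,r)$ be the open geodesic ball, and let $V(p,r)$ be its volume. Let $B_R$ be the closed Euclidean ball of radius $R$ about $0\in\mathbb R^3$. Put $\tau(0)=0$ and
$$
\tau(R)=\sum_{n\in\mathbb Z}\frac{R^2}{R+|\lambda_n|}\qquad(R>0).
$$
The function $\tau$ is continuous, and $\tau(R)/R$ is positive and nondecreasing. So $\tau$ is an increasing bijection of $[0,\infty)$, and
$$
\tau^{-1}(cu)\le c\,\tau^{-1}(u)\qquad(c\ge1,\ u\ge 0).\tag{1}
$$

**Theorem.** *For every such $\lambda$, every $p\in X$ and all sufficiently large $r$,*
$$
\frac{\pi^2}{30000}\le\frac{V(p,r)}{r^2\,\tau^{-1}(r^2)}\le512\,\pi^2 .
$$

### Previous work

Hattori's main theorem [5, Theorem 1.1] says that this ratio has positive lower limit and finite upper limit. His is the only proof I know of, and recent papers such as [2, 7] refer to it for the result.

His proof bounds distances from below by minimising over an infinite-dimensional torus in Goto's quotient construction. For the other direction he normalises $\lambda_0=0$, takes the point $p_0$ over $0$, and observes that one would like to have
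$$
d(p_0,q)^2\le C\,\tau(|\mu(q)|)\qquad\text{for all }q\in X.\tag{$*$}
$$
He leaves $(*)$ undecided [5, §1 and §4, inequality (2)]. Instead he estimates the mean length of radial segments by a dyadic decomposition, extracts a large set of good directions, and estimates the volume over the cone on that set. The volume estimates treat near and far centres separately, through an auxiliary counting function. Bishop–Gromov comparison is then used to change the base point.

Later, Hattori obtained distance bounds directly from the potential, for a class of axially symmetric potentials satisfying additional hypotheses [6, §7.1].

### What is new

We prove $(*)$ for every $\lambda$ by a single averaging computation. The theorem then follows from two inclusions of sets. All the distance and volume bounds come from one elementary lemma about the potential.

The proof needs no quotient construction, splitting of the centres, dyadic decomposition, set of good directions, or curvature comparison. It treats all base points and repeated centres at once, and it gives explicit absolute constants, which we have not optimised.

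The whole proof is §3. In §4 we record $(*)$ and recover the other two theorems stated in the introduction of [5]. No estimate from [5] or [6] is used.

Some of the ideas have precedents. Hattori averages lengths over directions in [5], and bounds distance from below by a pointwise bound on the potential in [6]. Averaging over a pencil of curves with both endpoints fixed is a standard device in analysis on metric spaces; see Semmes [8]. Our observation is that the pencil can be chosen so that its position at each time is uniformly distributed on a round sphere, where Newton's formula applies.

## 2. The metric

This section recalls the standard description of $X$ from [1, 4], in the normalisation of [5, §2]. The *centres* $-\lambda_n$ form a closed discrete subset of $\mathbb R^3$. Put
$$
\Phi(x)=\frac14\sum_{n\in\mathbb Z}\frac1{|x+\lambda_n|}\in(0,\infty].
$$
Over the complement of the centres, $\mu$ is a principal circle bundle and
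$$
g=\Phi\,|dx|^2+\frac1{4\Phi}\,\eta^2,\tag{2}
$$
where $\eta$ is a connection form with integral $2\pi$ on each fibre. Its curvature will play no role.

The complete space $X$ is obtained by adding one point over each centre. This point is smooth for a simple centre, and is an orbifold point of type $\mathbb C^2/\mathbb Z_k$ for a centre of multiplicity $k$. The circle acts isometrically on $X$, and its orbits are the fibres of $\mu$.

We use two immediate consequences of (2). First, the base has volume element $\Phi^{3/2}dx$ and the fibres have length $\pi\Phi^{-1/2}$. Hence
$$
\operatorname{vol}\mu^{-1}(B_R)=\pi\int_{B_R}\Phi\,dx.\tag{3}
$$

Second, call a piecewise smooth path $\gamma$ in $\mathbb R^3$ *admissible* if it avoids the centres except possibly at its endpoints. Let $\delta(x,y)$ be the infimum of
$$
L(\gamma)=\int\sqrt{\Phi(\gamma(t))}\,|\gamma'(t)|\,dt
$$
over admissible paths from $x$ to $y$. If $D_p<\infty$ denotes the diameter of the orbit of $p$, then
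$$
\delta(\mu(p),\mu(q))\le d(p,q)\le\delta(\mu(p),\mu(q))+D_p.\tag{4}
$$
For the first inequality, paths in $X$ can be perturbed to avoid the isolated added points in their interiors, and projection does not increase length. For the second, an admissible path of finite length has a horizontal lift of the same length, which extends to the endpoints by completeness. Rotate the lift so that it ends at $q$. It then starts on the orbit of $p$.

## 3. Proof of the theorem

Write $\mathbb E$ for the average over $\omega$ in the unit sphere $S^2$. All exchanges of sums and integrals below involve nonnegative functions. Newton's formula states that, for $w\in\mathbb R^3$ and $\rho>0$,
$$
\mathbb E\,\frac1{|w+\rho\omega|}
=\frac12\int_{-1}^1\frac{du}{\sqrt{|w|^2+\rho^2+2|w|\rho u}}
=\frac1{\max(|w|,\rho)}.
$$

**Lemma 1.** *If $z\in B_R$ and $0<\rho\le R$, then*
$$
\text{(a)}\quad\Phi(z)\ge\frac{\tau(R)}{4R^2},
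\qquad\qquad
\text{(b)}\quad\mathbb E\,\Phi(z+\rho\omega)\le\frac{\tau(R)}{R\rho}.
$$

*Proof.* Part (a) follows from $|z+\lambda_n|\le R+|\lambda_n|$.

For (b), put $m_n=\max(|z+\lambda_n|,\rho)$. Then $R+|\lambda_n|\le2R+m_n\le3Rm_n/\rho$. By Newton's formula,
$$
\mathbb E\,\Phi(z+\rho\omega)=\frac14\sum_n\frac1{m_n}\le\frac R\rho\sum_n\frac1{R+|\lambda_n|}=\frac{\tau(R)}{R\rho}.\qquad\square
$$

**Lemma 2.** *Let $R>0$ and $x\in B_R$.*

*(a) If $|y|\ge R$, then $\delta(x,y)\ge\frac12\big(1-|x|/R\big)\sqrt{\tau(R)}$.*

*(b) If $|y|\le R$, then $\delta(x,y)\le3\pi\sqrt{\tau(R)}$.*

*Proof.* (a) A path from $x$ to $y$ has Euclidean length at least $R-|x|$ inside $B_R$. Apply Lemma 1(a).

(b) Join $x$ to $y$ by the parabolic arcs
$$
\gamma_\omega(t)=(1-t)x+ty+t(1-t)R\,\omega,\qquad0\le t\le1,\quad\omega\in S^2.
$$
If $\gamma_\omega$ meets a centre $a$ at an interior time, then $\omega$ lies in the span of $a-x$ and $a-y$. There are countably many centres, so almost every $\gamma_\omega$ is admissible.

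We have $|\gamma_\omega'|\le3R$. Apply Cauchy–Schwarz in $\omega$, and then Lemma 1(b) with $z=(1-t)x+ty$ and $\rho=t(1-t)R$:
$$
\delta(x,y)\le\mathbb E\,L(\gamma_\omega)
\le3R\int_0^1\sqrt{\mathbb E\,\Phi(\gamma_\omega(t))}\,dt
\le3\sqrt{\tau(R)}\int_0^1\frac{dt}{\sqrt{t(1-t)}}
=3\pi\sqrt{\tau(R)}.\qquad\square
$$

*Proof of the theorem.* Insert Lemma 1 into (3), using part (b) with $z=0$ in polar coordinates. This gives
$$
\frac{\pi^2}3R\,\tau(R)\le\operatorname{vol}\mu^{-1}(B_R)
\le\pi\int_0^R4\pi\rho^2\,\frac{\tau(R)}{R\rho}\,d\rho=2\pi^2R\,\tau(R).\tag{5}
$$
Let $R$ be so large that $R\ge2|\mu(p)|$ and $\sqrt{\tau(R)}\ge2D_p$. Since $3\pi+\frac12<10$, Lemma 2 and (4) give
$$
B\Big(p,\tfrac14\sqrt{\tau(R)}\Big)\subset\mu^{-1}(B_R)\subset B\Big(p,10\sqrt{\tau(R)}\Big).\tag{6}
$$
For large $r$, use the first inclusion with $\tau(R)=16r^2$ and the second with $\tau(R)=r^2/100$. By (5) and (1),
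$$
V(p,r)\le2\pi^2\cdot16r^2\,\tau^{-1}(16r^2)\le512\,\pi^2\,r^2\tau^{-1}(r^2),
$$
$$
V(p,r)\ge\frac{\pi^2}3\cdot\frac{r^2}{100}\,\tau^{-1}\Big(\frac{r^2}{100}\Big)\ge\frac{\pi^2}{30000}\,r^2\tau^{-1}(r^2).\qquad\square
$$

## 4. Consequences

We first record the inequality $(*)$. The lower bound below appears in [5, Proposition 3.1] with the constant $1/8$.

**Corollary 3.** *Suppose that $\lambda_0=0$, and let $p_0$ be the point over $0$. Then for all $q\in X$,*
$$
\tfrac14\,\tau(|\mu(q)|)\le d(p_0,q)^2\le9\pi^2\,\tau(|\mu(q)|).
$$

*Proof.* The case $q=p_0$ is trivial. Since $D_{p_0}=0$, (4) gives $d(p_0,q)=\delta(0,\mu(q))$. Apply both parts of Lemma 2 with $x=0$, $y=\mu(q)$ and $R=|y|$. $\square$

Next we recover Hattori's examples. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants for large values of the variable.

**Corollary 4** ([5, Theorem 1.2 and Proposition 6.2]). *For each $\alpha\in(3,4)$ there is a smooth $X$ with $V(p,r)\asymp r^\alpha$. There is also a smooth $X$ with $V(p,r)\asymp r^4/\log r$.*

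*Proof.* Take $\lambda_n=(\operatorname{sgn}(n)f(|n|),0,0)$, where $f(t)=t^\beta$ with $\beta>1$, or $f(t)=e^t-1$. The centres are distinct and satisfy the summability condition. Comparing the sum with an integral gives
$$
\frac{\tau(R)}R=2\int_0^\infty\frac{R\,dt}{R+f(t)}+O(1).
$$
For $f(t)=t^\beta$, the integral is a constant multiple of $R^{1/\beta}$. The theorem gives $V(p,r)\asymp r^{4-2/(\beta+1)}$, and this exponent takes every value in $(3,4)$.

For $f(t)=e^t-1$, the integral equals $\frac R{R-1}\log R$. So $\tau^{-1}(r^2)\asymp r^2/\log r$, and $V(p,r)\asymp r^4/\log r$. $\square$

Finally, for $s>0$ the Taub–NUT deformation $g^{(s)}$ is the complete metric obtained by replacing $\Phi$ with $\Phi+s/4$ in (2). Formulas (3) and (4) hold with the same replacement. We mark the quantities belonging to $g^{(s)}$ with a superscript.

**Corollary 5** ([5, Theorem 1.3]). *For every $\lambda$, every $p\in X$ and every $s>0$,*
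$$
\lim_{r\to\infty}\frac{V^{(s)}(p,r)}{r^3}=\frac{8\pi^2}{3\sqrt s}.
$$

*Proof.* Put $\kappa=\sqrt s/2$ and $x=\mu(p)$. By dominated convergence, $\tau(R)=o(R^2)$. So (3) and (5) give
$$
\operatorname{vol}^{(s)}\mu^{-1}(B_R)=\frac{\pi^2s}3R^3+o(R^3).\tag{7}
$$
Since $\sqrt{\Phi+s/4}\ge\kappa$, we have
$$
B^{(s)}(p,r)\subset\mu^{-1}(B_{r/\kappa+|x|}).
$$

For the reverse comparison, fix $\varepsilon\in(0,1)$, and let $R>|x|/\varepsilon$ and $y\in B_R$. Use the arcs of Lemma 2 with $R\omega$ replaced by $\varepsilon R\omega$. Their speed is at most $(1+2\varepsilon)R$, and $\sqrt{\Phi+s/4}\le\kappa+\sqrt\Phi$. The same computation, now with $\rho=\varepsilon t(1-t)R$, gives
$$
\delta^{(s)}(x,y)\le(1+2\varepsilon)\Big(\kappa R+\pi\sqrt{\tau(R)/\varepsilon}\Big)=(1+2\varepsilon)\kappa R+o(R).
$$
By (4), for all large $R$,
$$
\mu^{-1}(B_R)\subset B^{(s)}\big(p,(1+3\varepsilon)\kappa R\big).
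$$
Combine the two inclusions with (7) and let $\varepsilon\to0$. The limit exists and equals $\pi^2s/(3\kappa^3)=8\pi^2/(3\sqrt s)$. $\square$
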